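\documentclass[11pt, letterpaper]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\medskip\noindent\underline{#1}\ }

\title[Well-posedness and smoothing for the kinetic MMT equation]{A Short Proof of Local Well-posedness and Smoothing for the Kinetic MMT Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Germain, La and Zhang proved that the kinetic MMT equation is locally well posed near its scale invariant spectrum, and found an a priori gain of regularity. We derive both results from one estimate for the difference of two solutions, which we apply to a solution and its dilates. The argument also shows that the constructed solution does gain regularity, a point they left open, and it removes an integrability assumption from the existence theorem.
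\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Majda, McLaughlin and Tabak~\cite{MMT} introduced a family of one-dimensional dispersive equations on which the theory of wave turbulence can be tested. The local theory of the associated kinetic equation is due to Germain, La and Zhang~\cite{GLZ}. This note gives a short, self-contained proof of their main result.

\subsection{The kinetic MMT equation}

Take the dispersion relation $\omega=|\xi|^{1/2}$, a nonlinearity of order $\beta\in(-1,1)$, and a spectrum $n$ which is even in the wave number $\xi$. Following~\cite{ZGPD,GLZ}, the nontrivial resonances are parameterized by
\[
v_1=\frac{1+u}{q},\quad v_2=1,\quad v_3=\frac{u(1+u)}{q},\quad v_4=\frac{u}{q},
\qquad q=1+u+u^2,\quad 0<u\le1 .
\]
For the unknown $N=\omega^{2\beta+3/2}n$, the kinetic equation is
\begin{equation}\label{KWE}
\partial_tN=\cC(N),\qquad
\cC(N)=\int_0^1W\sum_{j,k=1}^4(-1)^{j+k}\,v_j^{2\beta+\frac32}v_k^{2\beta-\frac12}\prod_{i\ne j}N_{i,k}\,du,
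\end{equation}
where
\[
W=q^{-1}(v_1v_2v_3v_4)^{-\beta-\frac12},\qquad N_{i,k}=N(\omega v_i/v_k).
\]
The main result of~\cite{GLZ} is stated for equation~\eqref{KWE}, and we take this equation as our starting point.

Write $D=\omega\partial_\omega$, and let $Y$ be the space of functions on $(0,\infty)$ with
\[
\|f\|:=\|f\|_{L^\infty}+\|Df\|_{L^\infty}<\infty .
\]
A \emph{solution} on $[0,T]$ is a continuous real function $N(t,\omega)$, with $\sup_t\|N(t)\|<\infty$, such that $N(t)=N(0)+\int_0^t\cC(N(\tau))\,d\tau$ at every point. By Lemma~\ref{size} below and dominated convergence, $\cC(N)$ is then bounded and continuous, so \eqref{KWE} holds classically. Conversely, if $N\in L^\infty(0,T;Y)$ satisfies \eqref{KWE} in the mild sense or almost everywhere, the same lemma shows that $\partial_tN$ is bounded. Then $N$ has a representative which is Lipschitz in $(t,\log\omega)$, and which is a solution in our sense. The mild and strong solutions of~\cite{GLZ} are therefore covered.

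\subsection{Earlier work}

Given an integer $p_0>\frac1{4(1-|\beta|)}$, Germain, La and Zhang work in the space
\[
X=\{f\in Y:\ Df\in L^{2p_0}(d\omega)\}.
\]
For data in $X$ with positive infimum, they construct a unique local solution in $L^\infty(0,T;X)$, which is bounded away from zero~\cite[Theorem~1.4]{GLZ}. Under technical hypotheses (A1)--(A4) on the solution, they prove an a priori bound in $X$ and a gain of regularity for $DN$~\cite[Theorem~1.3]{GLZ}. They point out that their construction does not yield this gain, because the derivatives of the approximate solutions converge only weakly. These two theorems are our subject. The separate results of~\cite[Section~4]{GLZ} on weighted Lebesgue spaces are neither used nor revisited.

For other four-wave equations, see~\cite{GIT,AL}. More recently, Pan and Wu~\cite{PW} treated the kinetic equation for gravity waves by splitting a linearization of the collision operator into a dissipative part and a bounded part. This idea was taken up by Wang~\cite{Wang} and by Deng, Ionescu and Pusateri~\cite{DIP}. Those papers concern water waves and do not treat~\eqref{KWE}.

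\subsection{Main results and plan of the article}

Call an exponent $p<\infty$ \emph{admissible} if $p\ge2$ and $p>\frac1{2(1-|\beta|)}$. The gain of regularity is measured by
\[
\cE_p(F)=\int_0^\infty\!\!\int_0^\infty G_p\big(F(\omega),F(\omega z)\big)\,\nu(z)\,dz\,d\omega,
\]
where
\begin{align*}
G_p(a,b)&=|a-b|^2(|a|+|b|)^{p-2},\\
\nu(z)&=\mathbf 1_{[2/3,3/2]}(z)\,|z-1|^{-\beta-1}+\mathbf 1_{[1/2,2]}(z)\,|z-1|^{2\beta}.
\end{align*}

\begin{theorem}[A priori estimate]\label{apriori}
Let $\beta\in(-1,1)$ and let $p$ be admissible. Let $N$ be a solution on $[0,T]$ with $\|N(t)\|\le R$, $N\ge\mu\ge0$ and $DN(0)\in L^p(d\omega)$. Then, for $0\le t\le T$,
\[
\|DN(t)\|_{L^p(d\omega)}^p+c\,\mu^2\int_0^t\cE_p(DN(\tau))\,d\tau\le e^{CR^2t}\,\|DN(0)\|_{L^p(d\omega)}^p ,
\]
where $c,C>0$ depend only on $\beta$ and $p$.
\end{theorem}

\begin{theorem}[Local well-posedness]\label{lwp}
Let $\beta\in(-1,1)$, and let $N_0\in Y$ satisfy $\inf N_0>0$. Then \eqref{KWE} has a solution with datum $N_0$ on $[0,T]$, where $T=c(\beta)\,\|N_0\|^{-3}\inf N_0$ and $c(\beta)>0$. It satisfies
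\[
\|N(t)\|\le2\|N_0\|,\qquad N\ge\tfrac12\inf N_0 .
\]
Any solution with datum $N_0$ agrees with $N$ wherever both are defined.
\end{theorem}

These statements contain Theorems~1.3 and~1.4 of~\cite{GLZ}. Indeed, if $N_0\in X$, then each $p\in[2p_0,\infty)$ is admissible and $DN_0\in L^p(d\omega)$. Theorem~\ref{apriori} applies to the solution given by Theorem~\ref{lwp}, and bounds both $\|N\|_{L^\infty(0,T;X)}$ and $\int_0^T\cE_p(DN)\,dt$ in terms of the data. By uniqueness, these bounds hold for every solution with datum $N_0$. The gain of regularity in~\cite[Section~5.3]{GLZ} is the case of even integers $p\geq 2p_0$, with $(|a|+|b|)^{p-2}$ replaced by the smaller quantity $\int_0^1|\lambda a+(1-\lambda)b|^{p-2}d\lambda$.\footnote{In one term of that estimate, the weight is printed with $DN(\omega(1+u))$ where the computation gives $DN(\omega(1-u))$. The printed version also follows, because $|a-b|^2(|a|+|b'|)^{p-2}\le C_p\,(G_p(a,b)+G_p(a,b'))$. To see this, distinguish whether or not $|b'|\le2(|a|+|b|)$.} Finally, $p=2$ is admissible exactly when $|\beta|<3/4$, and the substitution $\omega'=\omega z$ shows that $\cE_2(F)$ is comparable to their fractional seminorm $[F]_\beta^2$.\footnote{Their derivation of the bound on $\int_0^T[DN]_\beta^2\,dt$ is the case $p_0=1$, that is, $DN_0\in L^2$. If $DN_0\notin L^2$, the finiteness of this integral is their hypothesis (A4), and by uniqueness its value is determined by the data.}

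\medskip

The proof rests on the fact that \eqref{KWE} is invariant under dilations of $\omega$, so that $DN$ is a limit of rescaled differences of solutions. It is thus enough to estimate such differences. Section~\ref{seccollision} shows that $\cC(N)-\cC(M)$ is a jump operator applied to $N-M$, up to a pointwise error. Section~\ref{secapriori} turns this into a stability estimate, which controls $N$, $DN$ and the gain of regularity at once. Section~\ref{seclwp} constructs the solution.

\subsection{Comparison with the original proof}

From~\cite{GLZ} we keep the pairing of gain and loss terms, the use of $L^p$ bounds with $p\to\infty$, and the construction by truncation and compactness. The proof there has separate estimates for $N$, $1/N$, $DN$ and $N-M$. The last two use an integration by parts in $u$ and a symmetrization between different values of $k$. Here one explicit substitution replaces the integration by parts, each $k$ is treated on its own, and the equation is never differentiated. In particular, no convergence of the derivatives of approximate solutions is needed.

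The tools have well-known antecedents. Our splitting is of the dissipative plus bounded type of~\cite{PW}; see also~\cite{Silvestre} for the non-cutoff Boltzmann equation. The substitution is in the spirit of the cancellation lemma of~\cite{ADVW}. Convexity is used as in the pointwise inequality of C\'ordoba and C\'ordoba~\cite{CC}. Bounding a derivative by comparing a solution with its translates is a classical device for conservation laws~\cite{Kruzhkov}. No result of these papers, or of~\cite{GLZ}, is invoked in the proofs.

\subsection{Notations}

The symbols $\lesssim$ and $\sim$ hide constants which depend only on $\beta$. From now on we use the variable $x=\log\omega$. Then $D=\partial_x$, $d\omega=e^xdx$, the space $Y$ consists of the bounded Lipschitz functions on $\R$, and
\[
f_{i,k}=f(x+s_{ik}(u)),\qquad s_{ik}=\log(v_i/v_k).
\]
In this variable, $\cC$ commutes with translations.

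\section{The collision operator}\label{seccollision}

\subsection{Pairing the terms}

We treat the equation together with its regularizations. For $\eps\in[0,1]$, let $\cC_\eps$ be the operator~\eqref{KWE} with $W$ replaced by $\chi W$, where
\[
\chi(u)=\Big(\frac u{u+\eps}\Big)^3,\qquad 0\le\chi\le1,\qquad|u\chi'|\le3\chi .
\]
Thus $\cC_0=\cC$. \emph{Implicit constants never depend on $\eps$.}

Set $1'=2$, $2'=1$, $3'=4$, $4'=3$. Given $j$, let $l<m$ be the two indices other than $j$ and $j'$. For each $k$ in~\eqref{KWE}, group the term of index $j\equiv k\pmod2$ with the term of index $j'$. This gives $\cC_\eps(N)=Q(N,N,N)$, where
\begin{equation}\label{Q}
Q(f,g,h)=\sum_{j\equiv k\ (\mathrm{mod}\ 2)}\int_0^1K_{jk}\,f_{l,k}\,g_{m,k}\,\big[(h_{j',k}-h_{j,k})+r_j\,h_{j,k}\big]\,du
\end{equation}
and
\[
K_{jk}=\chi\,W\,v_j^{2\beta+\frac32}v_k^{2\beta-\frac12}\ge0,\qquad r_j=1-(v_{j'}/v_j)^{2\beta+\frac32}.
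\]

Let $d_j=|\log(v_{j'}/v_j)|$. Since $v_1/v_2=1-u^2/q$ and $v_3/v_4=1+u$, we have $d_j\le\log2$ and $|r_j|\lesssim d_j$. The functions $v_1$, $v_2$, $v_3/u$, $v_4/u$ are smooth and positive on $[0,1]$. Hence each $K_{jk}/\chi$ is a power of $u$ times a smooth positive function on $[0,1]$. The eight terms of~\eqref{Q} have the following sizes:
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
(j,k)&(1,1),(2,2)&(3,3),(4,4)&(3,1),(4,2)&(1,3),(2,4)\\ \hline
K_{jk}/\chi\sim&u^{-2\beta-1}&u^{2\beta}&u^{1/2}&u^{-3/2}\\
d_j\sim&u^2&u&u&u^2
\end{array}
\end{equation}
In all cases,
\begin{equation}\label{Kd}
K_{jk}\,d_j\lesssim u^\sigma,\qquad\text{where }\ \sigma=\min\big(\tfrac12,\,1-2|\beta|\big)>-1 .
\end{equation}
Error terms will be measured by
\[
\cM h(x)=\sum_{i,k=1}^4\int_0^1u^\sigma\,|h(x+s_{ik}(u))|\,du .
\]

\begin{lemma}\label{size}
For $f,g,h\in Y$, the integrands in~\eqref{Q} are $O(u^\sigma\|f\|\|g\|\|h\|)$, and, pointwise,
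\[
|Q(f,g,h)|\lesssim\|h\|\,\min\big(\|g\|\,\cM f,\ \|f\|\,\cM g\big).
\]
If $\eps>0$, then $Q$ is a bounded trilinear map from $Y^3$ to $Y$.
\end{lemma}

\begin{proof}
The bracket in~\eqref{Q} is $O(d_j\|h\|)$, so the first two claims follow from~\eqref{Kd}. If $\eps>0$, the kernels $K_{jk}$ are bounded, because all exponents in~\eqref{table} exceed $-3$. The last claim follows, since $Y$ is an algebra with a translation invariant norm.
\end{proof}

\subsection{The difference of two collision operators}

The terms $j=k$ of~\eqref{Q} contain the jump operator
\[
A_Nh(x)=\sum_{k=1}^4\int_0^1\kappa_k(x,u)\,\big[h(x+s_k(u))-h(x)\big]\,du,
\]
where $s_k=s_{k'k}$ and $\kappa_k=K_{kk}N_{l,k}N_{m,k}$, with $l,m$ the indices other than $k,k'$. Note that $|s_k|=d_k$, and that $\kappa_k\ge0$ if $N\ge0$.

\begin{lemma}\label{difference}
If $\|N\|,\|M\|\le R$ and $h=N-M$, then, pointwise,
\[
|\cC_\eps(N)-\cC_\eps(M)-A_Nh|\lesssim R^2\,\cM h .
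\]
\end{lemma}

\begin{proof}
\underline{Reduction to two terms.} We have
\[
\cC_\eps(N)-\cC_\eps(M)=Q(N,N,h)+Q(N,h,M)+Q(h,M,M).
\]
The last two terms are $O(R^2\cM h)$ by Lemma~\ref{size}. In $Q(N,N,h)$, so are the contributions of $r_jh_{j,k}$, by~\eqref{Kd}. Consider the contributions of $h_{j',k}-h_{j,k}$. Those with $j=k$ add up to $A_Nh$. Those with $(j,k)=(3,1),(4,2)$ are $O(R^2\cM h)$, because $K_{jk}\lesssim u^{1/2}\le u^\sigma$. Up to sign, the two which remain are
\[
J_k=\int_0^1b(u)\,(h_{1,k}-h_{2,k})\,du,\qquad b=K_{k-2,k}\,N_{3,k}N_{4,k},\qquad k=3,4,
\]
where $x$ is fixed. It suffices to show $|J_k|\lesssim R^2\cM h$ for $\eps>0$. The case $\eps=0$ then follows by dominated convergence, using~\eqref{Kd}.

\step{A substitution.} For $k=3,4$, the shifts $s_{3k}$ and $s_{4k}$ equal $0$ or $\pm\log(1+u)$. So $b$ is locally Lipschitz on $(0,1]$, and by~\eqref{table} and $|u\chi'|\le3\chi$,
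\begin{equation}\label{b}
|b(u)|+u|b'(u)|\lesssim R^2u^{-3/2}.
\end{equation}
Now $v_1/v_3=1/u$ and $v_1/v_4=1+1/u$, while $v_2/v_3=q/(u+u^2)$ and $v_2/v_4=q/u$. Therefore
\[
s_{1k}(\varphi_k(u))=s_{2k}(u),\qquad\text{with}\quad\varphi_3(u)=u-\frac{u^3}q,\quad\varphi_4(u)=\frac u{1+u^2}.
\]
Each of the maps $\varphi=\varphi_k$ is increasing on $[0,1]$, and satisfies
\begin{equation}\label{phi}
u/2\le\varphi(u)\le u,\qquad\varphi(u)=u+O(u^3),\qquad\varphi'(u)=1+O(u^2).
\end{equation}
Since $\eps>0$, the function $b$ is bounded, and we may split $J_k$ into two integrals. Changing variables by $\varphi$ in $\int_0^{\varphi(1)}b\,h_{1,k}\,du$ gives
\[
J_k=\int_{\varphi(1)}^1b\,h_{1,k}\,du+\int_0^1\big[b(\varphi(u))\varphi'(u)-b(u)\big]\,h_{2,k}\,du .
\]
In the first integral $u\ge1/2$, so $|b|\lesssim R^2u^\sigma$. In the second, \eqref{b} and~\eqref{phi} bound the bracket by a constant times
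\[
R^2\big(u^{-5/2}u^3+u^{-3/2}u^2\big)\lesssim R^2u^\sigma .
\]
Hence $|J_k|\lesssim R^2\cM h$.
\end{proof}

\section{A priori estimates}\label{secapriori}

\subsection{The stability estimate}

Solutions of $\partial_tN=\cC_\eps(N)$ are defined as for $\eps=0$. We use the integrable weights $\rho(x)=e^{-|x-y|}$, $y\in\R$, which satisfy $\rho(x+s)\le e^{|s|}\rho(x)$.

\begin{proposition}\label{stability}
Let $\eps\in[0,1]$. Let $N,M$ be solutions of $\partial_tN=\cC_\eps(N)$ on $[0,T]$, with $\|N(t)\|,\|M(t)\|\le R$ and $N\ge0$, and set $h=N-M$. If $p$ is admissible, then
\begin{equation}\label{Lp}
\int\rho\,|h(t)|^p\,dx+c_p\int_0^t\cD(h(\tau))\,d\tau\le e^{pC_pR^2t}\int\rho\,|h(0)|^p\,dx ,
\end{equation}
where, with $\kappa_k$ evaluated at the same time as $h$,
\[
\cD(h)=\sum_{k=1}^4\int_\R\int_0^1\rho\,\kappa_k\,G_p\big(h(x),h(x+s_k)\big)\,du\,dx .
\]
The constants $c_p,C_p>0$ depend only on $\beta$ and $p$. Moreover, with $C=C(\beta)$,
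\begin{align}
\|h(t)\|_{L^\infty}&\le e^{CR^2t}\,\|h(0)\|_{L^\infty},\label{Linfty}\\
\|N(t)\|&\le e^{CR^2t}\,\|N(0)\|.\label{Lip}
\end{align}
\end{proposition}

\begin{proof}
Since $h$ and $\partial_th$ are bounded and continuous, and $\rho$ is integrable, Lemma~\ref{difference} gives
\begin{equation}\label{energy}
\frac d{dt}\int\rho\,|h|^p\,dx\le p\int\rho\,|h|^{p-2}h\,A_Nh\,dx+CpR^2\int\rho\,|h|^{p-1}\cM h\,dx .
\end{equation}

\step{The error term.} All the $v_i$ lie in $[u/3,1]$, so $e^{|s_{ik}|}\le3/u$. By Minkowski's inequality,
\[
\|\cM h\|_{L^p(\rho\,dx)}\le16\int_0^1u^\sigma\Big(\frac3u\Big)^{1/p}du\ \|h\|_{L^p(\rho\,dx)} .
\]
The integral in $u$ is finite because $p$ is admissible, and it decreases with $p$. By H\"older's inequality, the last term of~\eqref{energy} is at most $pC_pR^2\int\rho|h|^pdx$, with $C_p$ bounded as $p\to\infty$.

\step{The jump term.} For real numbers $a$ and $b$, Taylor's formula gives
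\begin{align*}
|b|^p-|a|^p-p|a|^{p-2}a\,(b-a)&=p(p-1)(b-a)^2\int_0^1(1-\lambda)\,|a+\lambda(b-a)|^{p-2}\,d\lambda\\
&\ge c_p\,G_p(a,b).
\end{align*}
The inequality holds because the integral is homogeneous of degree $p-2$ in $(a,b)$, and is continuous and positive on $\{|a|+|b|=1\}$. Apply it with $a=h(x)$ and $b=h(x+s_k)$, multiply by $\rho\kappa_k\ge0$, and integrate:
\begin{align*}
p\int\rho\,|h|^{p-2}h\,A_Nh\,dx+c_p\cD(h)
&\le\sum_k\int_0^1\!\!\int_\R\rho\,\kappa_k\,\big[|h(x+s_k)|^p-|h(x)|^p\big]\,dx\,du\\
&=\sum_k\int_0^1\!\!\int_\R\big[(\rho\kappa_k)(x-s_k,u)-(\rho\kappa_k)(x,u)\big]\,|h(x)|^p\,dx\,du .
\end{align*}
The equality is a translation in $x$ for fixed $u$, and the double integrals converge absolutely by~\eqref{Kd}, as $h\in Y$. Since $\|N\|\le R$, $\log\rho$ is $1$-Lipschitz and $|s_k|=d_k\le\log2$,
\[
\big|(\rho\kappa_k)(x-s_k,u)-(\rho\kappa_k)(x,u)\big|\lesssim R^2K_{kk}\,d_k\,\rho(x)\lesssim R^2u^\sigma\rho(x).
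\]
So the right-hand side is $\lesssim R^2\int\rho|h|^pdx$, uniformly in $p$.

\step{Conclusion.} We have shown that
\[
\frac d{dt}\int\rho\,|h|^p\,dx+c_p\cD(h)\le pC_pR^2\int\rho\,|h|^p\,dx ,
\]
with $C_p$ bounded as $p\to\infty$. Gronwall's lemma gives~\eqref{Lp}. Dropping $\cD$, taking $p$-th roots and letting $p\to\infty$ gives~\eqref{Linfty}, because $\rho\,dx$ is a finite measure with positive density. Finally, $M=0$ and $M(t,x)=N(t,x+\delta)$ are solutions. With these choices, \eqref{Linfty} bounds the supremum and the Lipschitz constant of $N(t)$ respectively, which proves~\eqref{Lip}.
\end{proof}

\subsection{The gain of regularity}

\begin{proof}[Proof of Theorem~\ref{apriori}]
Apply~\eqref{Lp} with $\eps=0$ and $M(t,x)=N(t,x+\delta)$, divide by $|\delta|^p$, and let $\delta\to0$. For every $t$, the quotient $-h/\delta$ is bounded by $R$ and converges almost everywhere to $F=DN(t)$. By Fatou's lemma on the left and dominated convergence on the right, \eqref{Lp} holds with $F$ in place of $h$.

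Multiply this inequality by $e^y$ and let $y\to\infty$. The weight $e^y\rho(x)=\min(e^x,e^{2y-x})$ increases to $e^x$. By monotone convergence and $\kappa_k\ge\mu^2K_{kk}$,
\begin{multline*}
\|F(t)\|_{L^p(d\omega)}^p+c_p\mu^2\sum_k\int_0^t\!\!\int_\R\int_0^1K_{kk}\,G_p\big(F(\tau,x),F(\tau,x+s_k)\big)\,du\,e^xdx\,d\tau\\
\le e^{pC_pR^2t}\,\|F(0)\|_{L^p(d\omega)}^p .
\end{multline*}
It remains to substitute $z=e^{s_k(u)}=v_{k'}/v_k$ and use~\eqref{table}.

For $k=1,2$, we have $z=v_1^{\mp1}$, which ranges over $[1,\frac32]$ and $[\frac23,1]$ respectively. Here $|z-1|\sim u^2$, and $|dz/du|\sim u$ because $dv_1/du=-u(2+u)/q^2$. Thus $K_{kk}\,du\sim|z-1|^{-\beta-1}|dz|$.

For $k=3,4$, we have $z=(1+u)^{\mp1}$, which ranges over $[\frac12,1]$ and $[1,2]$ respectively. Here $|z-1|\sim u$ and $|dz/du|\sim1$, so $K_{kk}\,du\sim|z-1|^{2\beta}|dz|$.

The sum over $k$ is therefore comparable to $\int_0^t\cE_p(F(\tau))\,d\tau$.
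\end{proof}

\section{Local well-posedness}\label{seclwp}

\begin{proof}[Proof of Theorem~\ref{lwp}]
Set $R=2\|N_0\|$, $\mu=\inf N_0$ and $T=c\mu R^{-3}$, with $c=c(\beta)$ to be chosen. Note that $R^2T\le c$.

\step{Approximate solutions.} Let $0<\eps\le1$. By Lemma~\ref{size}, $\partial_tN=\cC_\eps(N)$ is an ordinary differential equation in $Y$ whose right-hand side is Lipschitz on bounded sets. It has a maximal solution $N^\eps\in C^1([0,T_\eps);Y)$ with datum $N_0$, which is unbounded if $T_\eps<\infty$.

Suppose that $N^\eps\ge0$ and $\|N^\eps\|\le R$ on $[0,\tau]$, for some $\tau\le T$ with $\tau<T_\eps$. Lemma~\ref{size} gives $|\partial_tN^\eps|\le CR^3$ there. Together with~\eqref{Lip}, this shows that on $[0,\tau]$
\begin{equation}\label{bootstrap}
\|N^\eps(t)\|\le\tfrac12e^{CR^2T}R\le\tfrac34R,\qquad N^\eps\ge\mu-CR^3T\ge\tfrac12\mu,
\end{equation}
if $c$ is small enough in terms of $\beta$. These bounds strictly improve the ones assumed, which hold at $\tau=0$. By continuity, \eqref{bootstrap} holds on $[0,T]\cap[0,T_\eps)$, and so $T_\eps>T$.

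\step{Passage to the limit.} The $N^\eps$ are uniformly bounded and uniformly Lipschitz on $[0,T]\times\R$. By the Arzel\`a--Ascoli theorem, they converge locally uniformly, along a sequence $\eps\to0$, to a function $N$ with $\|N(t)\|\le R$ and $N\ge\mu/2$. For each $(t,x,u)$, the integrand of $\cC_\eps(N^\eps)$ converges to that of $\cC(N)$, and it is $O(R^3u^\sigma)$ by Lemma~\ref{size}. By dominated convergence, the identity $N^\eps(t)=N_0+\int_0^t\cC_\eps(N^\eps(\tau))\,d\tau$ passes to the limit. Thus $N$ is a solution.

\step{Uniqueness.} Let $M$ be another solution with datum $N_0$. Proposition~\ref{stability} requires a sign only for $N$, so~\eqref{Linfty} applies, with $R$ enlarged to bound $M$ as well. It gives $M=N$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADVW} R. Alexandre, L. Desvillettes, C. Villani and B. Wennberg, \emph{Entropy dissipation and long-range interactions}, Arch. Ration. Mech. Anal. \textbf{152} (2000), 327--355.

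\bibitem{AL} I. Ampatzoglou and T. L\'eger, \emph{On the ill-posedness of kinetic wave equations}, arXiv:2411.12868.

\bibitem{CC} A. C\'ordoba and D. C\'ordoba, \emph{A maximum principle applied to quasi-geostrophic equations}, Comm. Math. Phys. \textbf{249} (2004), 511--528.

\bibitem{DIP} Y. Deng, A. D. Ionescu and F. Pusateri, \emph{Local well-posedness of wave kinetic equations associated with water waves}, arXiv:2610.28549.

\bibitem{GIT} P. Germain, A. D. Ionescu and M.-B. Tran, \emph{Optimal local well-posedness theory for the kinetic wave equation}, J. Funct. Anal. \textbf{279} (2020), 108570.

\bibitem{GLZ} P. Germain, J. La and K. Z. Zhang, \emph{Local well-posedness for the kinetic MMT model}, arXiv:2310.11893. Theorem and section numbers refer to the arXiv version.

\bibitem{Kruzhkov} S. N. Kruzhkov, \emph{First order quasilinear equations in several independent variables}, Math. USSR-Sb. \textbf{10} (1970), 217--243.

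\bibitem{MMT} A. J. Majda, D. W. McLaughlin and E. G. Tabak, \emph{A one-dimensional model for dispersive wave turbulence}, J. Nonlinear Sci. \textbf{7} (1997), 9--44.

\bibitem{PW} Y. Pan and X. Wu, preprint on local existence for the gravity water wave kinetic equation (2026). Cited following the accounts in~\cite{DIP,Wang}.

\bibitem{Silvestre} L. Silvestre, \emph{A new regularization mechanism for the Boltzmann equation without cut-off}, Comm. Math. Phys. \textbf{348} (2016), 69--100.

\bibitem{Wang} J. Wang, \emph{Local existence of strong solutions to the capillary wave kinetic equation}, arXiv:2607.04263.

\bibitem{ZGPD} V. E. Zakharov, P. Guyenne, A. N. Pushkarev and F. Dias, \emph{Wave turbulence in one-dimensional models}, Phys. D \textbf{152--153} (2001), 573--619.

\end{thebibliography}

\end{document}
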